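\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rm}[Thm]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\e{\varepsilon}

\begin{document}

\title[Transcendental submanifolds]{Transcendental submanifolds of $\R\P^n$: least dimensions and stably parallelizable examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed smooth submanifold of $\R\P^n$ of dimension at most three can be approximated by real parts of nonsingular complex subvarieties of $\C\P^n$. Hence $\R\P^n$ contains a transcendental submanifold exactly when $n\geq 6$, and transcendental submanifolds of dimension $m$ exist exactly when $m\geq 4$. We also characterize those of codimension three in $\R\P^8$ and $\R\P^9$, and construct stably parallelizable ones in every codimension $c\geq 3$.
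\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

Let $M\subset\R\P^n$ be a closed smooth submanifold of dimension $m$ and codimension $c=n-m$. It is {\it of algebraic type} if it is isotopic to the real part of a nonsingular complex subvariety of $\C\P^n$ defined over $\R$, and {\it transcendental} otherwise. Akbulut and King \cite{ak2}, building on \cite{ak1}, found transcendental submanifolds which can nevertheless be approximated by nonsingular real algebraic subsets of $\R\P^n$, for certain large $m$ and $c$. Kucharz \cite{ku} found such examples whenever $m-2\geq c\geq 2$, and Kucharz and van Hamel \cite{kvh} gave general obstructions in terms of Stiefel--Whitney classes. There are no examples when $c=1$ or $m<c$, and by a recent theorem of Banecki \cite{ba} there are none if projective space is replaced by affine space. This leaves the cases $m=c$ and $m=c+1$, beginning with surfaces in $\R\P^4$ and $3$-manifolds in $\R\P^5$ and $\R\P^6$.

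Here we settle these first three cases. As a result we determine exactly which projective spaces contain transcendental submanifolds ($n\geq 6$) and exactly which dimensions occur ($m\geq 4$); see Theorem \ref{main}. In Theorem \ref{class} we decide which submanifolds are transcendental in codimension two, and in codimension three for $n=8,9$. In Theorem \ref{par} we strengthen the existence theorem of \cite{ak2}. For every $c\geq 3$ its examples can be taken simply connected and stably parallelizable, and such that another imbedding of the same manifold is of algebraic type. This is impossible for $c\leq 2$. As far as we know, all earlier examples were detected by a nonzero characteristic class of $M$. We do not settle the cases $m\in\{c,c+1\}$ with $m\geq 4$.

\section{Preliminaries}

Closed submanifolds are smooth, compact, without boundary and of pure dimension. They need not be connected, and we count the empty one as being of algebraic type. Varieties are defined over $\R$ and have pure dimension, and {\em nonsingular} refers to all complex points. We write $V(\R)$ for the real part of $V$. If $V\subset\P^n$ is only assumed nonsingular at its real points, we call $V(\R)$ a {\em nonsingular real algebraic subset}. To {\em approximate} $M$ is to move it by an arbitrarily $C^\infty$ small isotopy.

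Let $\e$ be the trivial real line bundle, $\lambda$ the real part of $\cO(1)$, and $a=w_1(\lambda)$. Exponents on real bundles denote direct sums. Let $N$ be the normal bundle of $M$. Since $w_1(N)=w_1(M)+(n+1)a|_M$, the following are equivalent:
$$ (*)\qquad w_1(M)\in\{0,a|_M\}; \qquad\quad \det N\cong L|_M \ \text{ for } L=\e \text{ or } L=\lambda .$$
The group $\widetilde{KO}(\R\P^n)$ is finite cyclic, generated by $\lambda-1$ (\cite{ad}). So if $E$ is a real vector bundle on $\R\P^n$ and $k$ is large, then $E\oplus\e^k$ and $E\oplus(\e\oplus\lambda)^k$ are sums of copies of $\e$ and $\lambda$.

Let $q=z_0^2+\dots+z_n^2$. By the Weierstrass theorem, every smooth function on $\R\P^n$ is a $C^\infty$ limit of functions $P/q^r$, with $P$ a form of arbitrarily large degree $2r$. Hence, if $s_i$ are sections of a twisted sheaf $\cF(2r_0)$ and $\varphi_i$ are smooth functions on $\R\P^n$, then
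\begin{equation}\label{W}
\textstyle\sum_i\varphi_i s_i/q^{r_0}\ \text{ is a limit of quotients } s/q^r,\quad s\in H^0(\cF(2r)),
\end{equation}
with $r$ arbitrarily large. We may take $s$ general, because an open subset of a real vector space is Zariski dense in the complexification. By a partition of unity, (\ref{W}) applies to every smooth section of the real part of an algebraic vector bundle on $\P^n$. It also applies, with $\cF=\cI_V$, to every smooth function vanishing on the real part of a nonsingular $V\subset \P^n$.

All our obstructions come from the Barth--Larsen theorem \cite{l}:

\begin{Thm}\label{BL}
Let $V\subset\C\P^n$ be a nonsingular complex subvariety of dimension $m$, with $2m\geq n$. Then $V$ is connected and $\pi_i(\C\P^n,V)=0$ for $i\leq 2m-n+1$. If $2m-n\geq 2$, then ${\rm Pic}(V)$ is generated by $\cO(1)$.
\end{Thm}

Part (a) of the next lemma is known (cf.\ \cite{ku}, \cite{kvh}).

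\begin{Lem}\label{obs}
Let $M\subset\R\P^n$ be of algebraic type.

{\rm (a)} If $m-c\geq 2$, then $M$ satisfies $(*)$.

{\rm (b)} Let $A$ be a finite complex of dimension at most $m-c$, and let $g\colon A\to M$ be null-homotopic in $\R\P^n$. Then $g^*N\otimes\C$ is trivial.
\end{Lem}

\begin{proof}
We may assume $M=V(\R)$ with $V$ nonsingular. Let $N_V$ be the normal bundle of $V$, and note that $2m-n=m-c$. In case (a), $\det N_V\cong\cO(j)$ over $\C$, and hence over $\R$ since $V$ is projective. Now take real parts. In case (b), the map $[A,V(\C)]\to[A,\C\P^n]$ is injective by Theorem \ref{BL}. So $g$ is null-homotopic in $V(\C)$, and $g^*N\otimes\C=g^*N_V$ is trivial.
\end{proof}

\begin{Lem}\label{cone}
Let $E$ be an algebraic vector bundle on $\P^n$. Let $Y\subset E$ be a closed subvariety of codimension $c$, invariant under scalar multiplication, whose singular locus has codimension at least $e$ in $E$. Let $s$ be a smooth section of $E(\R)$ which misses this singular locus and is transverse to $Y(\R)$. Then $s^{-1}(Y)$ can be approximated by nonsingular real algebraic subsets $V(\R)$ with $\dim {\rm Sing}\,V\leq n-e$. In particular it is of algebraic type if $e>n$.
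\end{Lem}

\begin{proof}
By invariance, $Y$ determines a subvariety $Y_r\subset E(2r)$. For large $r$ the bundle $E(2r)$ is generated by global sections, so the evaluation map $H^0(E(2r))\times\P^n\to E(2r)$ is a submersion. By generic smoothness, for general $t\in H^0(E(2r))$ the variety $V=t^{-1}(Y_r)$ is nonsingular of codimension $c$ outside $t^{-1}({\rm Sing}\,Y_r)$, and the latter has dimension at most $n-e$. By (\ref{W}) we can take $t/q^r$ close to $s$. Then $V(\R)$ misses $t^{-1}({\rm Sing}\,Y_r)$, and it is close to $s^{-1}(Y)$ by transversality.
\end{proof}

\begin{Lem}\label{app}
A submanifold of algebraic type can be approximated by real parts of nonsingular subvarieties of $\P^n$.
\end{Lem}

\begin{proof}
Let $\phi$ be a diffeomorphism of $\R\P^n$, isotopic to the identity, with $\phi(M)=V(\R)$ and $V$ nonsingular. It lifts to an odd map $S^n\to S^n$, which is a nowhere zero section $s$ of $\lambda^{n+1}$. Let $Y\subset\cO(1)^{\oplus(n+1)}$ be the fibrewise affine cone over $V$. It is nonsingular off the zero section, so Lemma \ref{cone} applies with $e=n+1$.
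\end{proof}

The following is well known, and we recall the argument.

\begin{Lem}\label{easy}
If $c=1$ or $m<c$, then $M$ is of algebraic type.
\end{Lem}

\begin{proof}
If $c=1$, then $M$ is the zero set of a transverse section of $\e$ or $\lambda$, and Lemma \ref{cone} applies. Let $m<c$. By \cite{bt}, $M$ has a nonsingular algebraic model on which all vector bundles are algebraic. After resolving singularities, we may assume $M=X(\R)$ and $\lambda|_M=\cL(\R)$, where $\cL$ is a line bundle on a nonsingular projective variety $X$. The inclusion of $M$ is given by $n+1$ smooth sections of $\cL(\R)$. Approximate them by general sections of a very ample twist $\cL(2r)$, using (\ref{W}) for a projective imbedding of $X$. Since $n\geq 2m+1$, these sections imbed $X$ in $\P^n$.
\end{proof}

\section{Degeneracy loci}

In this section we write submanifolds of codimension two and three as degeneracy loci. The constructions are smooth analogues of the Serre and Hilbert--Burch constructions, and of the Pfaffian structure theorems of \cite{be} and \cite{w}. The use of determinantal loci to get nonsingular subvarieties of low dimension goes back to Kleiman \cite{kl}. We claim no novelty for Lemma \ref{two}(b) (cf.\ \cite{bk}).

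We identify an open tubular neighborhood $T$ of $M$ with $N$, and pull bundles on $M$ back to $T$ without changing notation. Let $v$ be the tautological section of $N$ over $T$.

\begin{Lem}\label{two}
Let $M\subset\R\P^n$ have codimension two, with $n\geq3$.

{\rm (a)} $M$ can be approximated by nonsingular real algebraic subsets $V(\R)$ with $\dim{\rm Sing}\,V\leq n-6$. In particular $M$ is of algebraic type if $n\leq 5$.

{\rm (b)} If $M$ satisfies $(*)$, then it is of algebraic type.
\end{Lem}

\begin{proof}
(a) Let $D=\det N$, and choose $D'$ with $D\oplus D'=\e^r$ over $M$. Over $T$ define
$$\phi\colon \e^r=D\oplus D'\to (N\otimes D)\oplus D',\qquad \phi(d,d')=(v\otimes d,d').$$
On $T-M$ this map is injective, with cokernel $(N/\R v)\otimes D\cong D\otimes D\cong\e$. So on $T-M$ it is isomorphic to the standard inclusion $\e^r\subset\e^{r+1}$, and we glue it to that inclusion over $\R\P^n-M$. We get a bundle $F$ of rank $r+1$ on $\R\P^n$ and a map $\phi\colon\e^r\to F$, which is injective off $M$ and has kernel $D$ along $M$. After adding the identity map of a trivial bundle, we may assume that $F$ is the real part of a sum $\cF$ of copies of $\cO$ and $\cO(1)$.

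Let $Y\subset{\rm Hom}(\cO^r,\cF)$ consist of the maps which are not injective. It has codimension $2$. Its singular locus consists of the maps with kernel of dimension at least $2$, and has codimension $6$. At a point of $M$ the normal space of $Y$ is ${\rm Hom}(\ker\phi,{\rm coker}\,\phi)=N$, and the derivative of $\phi$ in the normal direction is the identity of $N$. So Lemma \ref{cone} applies with $e=6$.

(b) On $T-M$ we have $N\cong\R v\oplus L$. Gluing $N$ to $\e\oplus L$ over $\R\P^n-M$, we get a plane bundle on $\R\P^n$ with a transverse section whose zero set is $M$. Plane bundles are classified by $w_1$ and the twisted Euler class. For $n\geq 3$ the group $H^2(\R\P^n;\Z)$ is $\Z_2$, and the group with twisted coefficients is zero. So our bundle is $\e^2$, $\lambda^2$ or $\e\oplus\lambda$. Apply Lemma \ref{cone} with $Y$ the zero section.
\end{proof}

\begin{Lem}\label{three}
Let $M\subset\R\P^n$ have codimension three, with $\det N\cong L|_M$ for $L=\e$ or $L=\lambda$. Assume one of the following:

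{\rm (i)} $n=8$ or $n=9$;

{\rm (ii)} $n\geq 4$, $L=\e$, and $p_1(N)=0$ in rational cohomology.

\noindent Then $M$ can be approximated by nonsingular real algebraic subsets $V(\R)$ with $\dim{\rm Sing}\,V\leq n-10$.
\end{Lem}

\begin{proof}
Call a real bundle {\em symplectic} if it carries a nondegenerate skew form with values in $L$. Let $\tilde X\to\R\P^n$ be the double cover by unit vectors of $L$, and let a tilde denote preimages in $\tilde X$. On the cover the form becomes real valued, and the covering involution changes its sign. So a compatible complex structure turns a symplectic bundle over $A\subset\R\P^n$ into a Real bundle over $\tilde A$ in the sense of \cite{at}. This is a bijection on isomorphism classes, whose inverse is given by the imaginary part of an invariant Hermitian metric. The trivial Real line bundle corresponds to $\e\oplus L$.

Fix an isomorphism $\mu\colon\Lambda^3N\to L$, and consider the skew form $\mu(v,\cdot,\cdot)$ on $N$ over $T$. On $T-M$ its kernel is $\R v$, so it makes $P=v^\perp$ symplectic. Put $C=\R\P^n-M$. The sets $T$, $C$ and $T\cap C$ deformation retract to compact manifolds, and we have the Mayer--Vietoris sequence
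$$KR(\tilde T)\oplus KR(\tilde C)\longrightarrow KR(\tilde T\cap\tilde C)\stackrel{\delta}{\longrightarrow}KR^1(\tilde X).$$
We claim that $\delta[P]=0$.

First, $KR^1(\tilde X)$ is torsion free. If $L=\e$ it equals $K^1(\R\P^n)$, which is $0$ or $\Z$. If $L=\lambda$, then $\tilde X$ is $S^n$ with the antipodal involution, and \cite[Corollary 3.8]{at} gives an exact sequence
$$0\to KO^1({\rm pt})\to KR^1(\tilde X)\to KO^{n+3}({\rm pt})\to 0 .$$
So the group is $0$ for $n=8$ and $\Z$ for $n=9$. The kernel of the forgetful map $KR^1(\tilde X)\to K^1(\tilde X)$ is killed by $2$. It is therefore enough to show that $\delta\,{\rm ch}(P)=0$ in $H^*(\tilde X;\Q)$. On the cover $P$ is a complex line bundle, and $x=c_1(P)$ satisfies $x^2=p_1(N)$. The even powers of $x$ extend over $\tilde T$, so $\delta$ kills them. The class $\delta(x^{2k+1})$ has degree $4k+3$, and in case (ii) it vanishes for $k\geq1$. Since $\tilde X$ has rational cohomology only in degrees $0$ and $n$, the claim follows in both cases.

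By the claim, after adding trivial Real bundles, we find symplectic bundles $W$ on $T$ and $W'$ on $C$ with $P\oplus W\cong W'$ on $T\cap C$. Glue $N\oplus W$ over $T$ to $\e\oplus W'$ over $C$, with the form $\mu(v,\cdot,\cdot)$ on $N$ and the zero form on $\e$. We get a bundle $E$ of odd rank on $\R\P^n$ with an $L$-valued skew form $\phi$. The kernel of $\phi$ has dimension one off $M$ and equals $N$ along $M$. After adding copies of the symplectic bundle $\e\oplus L$, we may assume that $E$ is a sum of line bundles. Then $\Lambda^2E^*\otimes L$ is the real part of an algebraic bundle of skew forms.

In this bundle let $Y$ consist of the forms with kernel of dimension at least $3$. It has codimension $3$. Its singular locus consists of the forms with kernel of dimension at least $5$, and has codimension $10$. At a point of $M$ the normal space of $Y$ is $\Lambda^2N^*\otimes L$, and the derivative of $\phi$ in the normal direction is the isomorphism $v\mapsto\mu(v,\cdot,\cdot)$. So Lemma \ref{cone} applies with $e=10$.
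\end{proof}

\section{Surgery on subvarieties}

The previous section does not cover $3$-manifolds in $\R\P^6$. To handle them we show that, in dimension at most three, being of algebraic type depends only on the imbedded cobordism class. The algebraic operation we use is a double link in the sense of \cite{ps}. Hironaka \cite{h} used links to smooth cycles of dimension at most three, and Benoist \cite{b} used them to approximate submanifolds, both in the range $m<c$. Here we use them to change the topology of the real part.

Two closed submanifolds of $\R\P^n$ are {\em cobordant} if they are the two ends of a compact submanifold of $\R\P^n\times[0,1]$. We call $M'$ an {\em elementary modification} of $M$ if there are an open set $U\subset\R\P^n$ and smooth maps $y\colon U\to\R^{c-1}$ and $h,h'\colon U\to\R$ with the following properties. The function $h-h'$ has compact support, $0$ is a regular value of $(y,h)$ and of $(y,h')$, and
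$$M\cap U=\{y=0,\ h=0\},\quad M'\cap U=\{y=0,\ h'=0\},\quad M-U=M'-U.$$

\begin{Lem}\label{morse}
Cobordant submanifolds are related by finitely many isotopies and elementary modifications.
\end{Lem}

\begin{proof}
Perturb the cobordism so that its height function is Morse with distinct critical values. Between critical values the slices $M_t$ form an isotopy. Consider a critical point, and shift $t$ so that its value is $0$. Near this point the cobordism is the graph of a function on an $(m+1)$-dimensional submanifold of $\R\P^n$. So there is a ball $U$, with coordinates $(x,y)\in\R^{m+1}\times\R^{c-1}$, in which $M_t=\{y=0,\ Q(x)=t\}$ for small $|t|$. Here $Q$ is a nondegenerate quadratic form.

Let $\chi$ have compact support in $U$ and equal $1$ near the origin, and let $\eta>0$ be small. For $|t|\leq\eta$, let $M'_t$ agree with $M_t$ outside $U$ and be given in $U$ by $y=0$, $Q=t+(\eta-t)\chi$. These equations are regular: near the origin the last one reads $Q=\eta$, and elsewhere on the support of $\chi$ it is a small perturbation of an equation with $dQ\neq0$. So $M'_{-\eta}$ is isotopic to $M'_\eta=M_\eta$. Finally, $M'_{-\eta}$ is an elementary modification of $M_{-\eta}$, with $h=Q+\eta$ and $h'=Q+\eta-2\eta\chi$.
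\end{proof}

\begin{Lem}\label{surg}
Let $m\leq 3$. If $M$ is of algebraic type, then so is every submanifold cobordant to $M$.
\end{Lem}

\begin{proof}
By Lemma \ref{morse} it suffices to treat an elementary modification $M'$ of $M$. After an ambient isotopy we may assume $M=V(\R)$ with $V$ nonsingular. Choose an open set $U'$ which contains the support of $h-h'$ and has compact closure in $U$.

{\it Step 1.} Multiply $y$ by a cutoff function equal to $1$ near $\overline{U'}$. This gives $c-1$ smooth functions on $\R\P^n$ vanishing on $M$. By (\ref{W}), approximate them by $g=(f_1,\dots,f_{c-1})/q^r$, where the $f_i$ are general sections of $\cI_V(2r)$ and $r$ is so large that this sheaf is generated by global sections. For $0\leq u\leq1$ put $g_u=(1-u)y+ug$. These maps vanish on $M$. So if the approximation is close, then on $\overline{U'}$ the value $0$ is regular for $(g_u,h)$ and $(g_u,h')$, and the zero set of $(g_u,h)$ is exactly $M\cap\overline{U'}$. Varying $u$ gives an isotopy from $M'$ to
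$$M''=(M-U')\cup\{x\in U' : g(x)=0,\ h'(x)=0\}.$$

{\it Step 2.} Let $S\subset\P^n$ be given by $f_1=\dots=f_{c-1}=0$. By Bertini's theorem $S$ is nonsingular of dimension $m+1$ off $V$. Along $V$, the $f_i$ induce general sections of the rank $c$ bundle $(\cI_V/\cI_V^2)(2r)$, taken from a space of sections which generates it. So the map they define is transverse to the stratification by rank. The rank drops by two in codimension $6>m$, hence nowhere. It drops by one along a nonsingular subvariety $\Sigma\subset V$ of dimension $m-2$, possibly empty. Off $\Sigma$ the variety $S$ is nonsingular.

Near a point of $\Sigma$, some $c-2$ of the $f_i$ cut out a nonsingular variety of dimension $m+2$. In it we can write
$$V=\{x_1=x_2=0\},\qquad S=\{b_1x_1+b_2x_2=0\}.$$
By transversality, $x_1,x_2,b_1,b_2$ are part of a system of local coordinates. In particular $S$ is normal.

Let $\cF=\cO_S(V)$ be the sheaf of rational functions on $S$ with at most a simple pole along $V$. It is invertible off $\Sigma$, and near $\Sigma$ it is generated by $1$ and $b_2/x_1=-b_1/x_2$. Let $\pi\colon S^+={\rm Proj}\bigoplus_j\cF^j\to S$ be its blow-up, with tautological line bundle $\cL$. Near $\Sigma$, the variety $S^+$ is given in $S\times\P^1$ by
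$$x_1t=b_2s,\qquad x_2t=-b_1s,\qquad [s:t]\in\P^1 .$$
We read off the following facts. The variety $S^+$ is nonsingular, and $\pi$ is an isomorphism off $\Sigma$. The scheme-theoretic fibres over $\Sigma$ are projective lines on which $\cL$ has degree one. The function $1$ defines a section $\sigma$ of $\cL$, locally equal to $s$, whose zero scheme is mapped isomorphically onto $V$. Since $\cL$ is very ample relative to $\pi$, the bundle $\cL(2l)=\cL\otimes\pi^*\cO(2l)$ is very ample for large $l$.

{\it Step 3.} Along $M\cap U'$ the map $g$ has rank $c-1$, so $\Sigma$ has no real point in $U'$. Thus over $U'$ we can identify $S^+(\R)$ with the manifold $\{g=0\}$. On this manifold $h$ and $\sigma$ both vanish transversally, exactly along $M$. Hence we get a smooth section $\sigma'$ of $\cL(\R)$ by setting
$$\sigma'=(h'/h)\,\sigma\ \text{ over } U',\qquad \sigma'=\sigma\ \text{ elsewhere}.$$
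It is transverse to zero, and $\pi$ imbeds its zero set in $\R\P^n$ with image $M''$.

The difference $\sigma'-\sigma$ has compact support in the submanifold $\{g=0\}$ of $U'$. So it can be written as $\sum\varphi_is_i/q^{l_0}$, where the $s_i$ generate $\cL(2l_0)$ and the $\varphi_i$ are smooth functions on $\R\P^n$. By (\ref{W}), we can approximate $\sigma'$ by $\tau/q^l$, with $\tau$ a general section of the very ample bundle $\cL(2l)$.

The zero scheme $Z$ of $\tau$ is nonsingular of dimension $m$. Vanishing on a given exceptional line imposes two conditions on $\tau$, and these lines form a family of dimension $m-2\leq1$. So $Z$ contains none of them, and it meets each of them in one reduced point. Thus $\pi|_Z$ is proper and its nonempty fibres are reduced points, so it is a closed imbedding. The subvariety $\pi(Z)\subset\P^n$ is therefore nonsingular. Its real part is $\pi(Z(\R))$, which is close to $M''$ and hence isotopic to $M'$.
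\end{proof}

The next lemma is a calculation in the manner of Thom \cite{t}.

\begin{Lem}\label{cob}
Every closed $3$-dimensional submanifold of $\R\P^6$ is cobordant to a submanifold of $\R\P^5$.
\end{Lem}

\begin{proof}
By \cite{t}, the cobordism classes correspond bijectively to $[\R\P^6,MO(3)]$. Let $u$ be the mod $2$ Thom class, and consider
$$\psi=(u,\,uw_1^2)\colon MO(3)\to K(\Z_2,3)\times K(\Z_2,5).$$
Let $\iota$ and $\kappa$ be the fundamental classes of the two factors. The table lists a basis of the reduced mod $2$ cohomology of the target through degree $7$, and its image, computed from $Sq^iu=uw_i$.
$$\begin{array}{c|l|l}
\text{degree}&\text{basis}&\text{image, divided by } u\\ \hline
3&\iota&1\\
4&Sq^1\iota&w_1\\
5&Sq^2\iota,\ \ \kappa&w_2,\ \ w_1^2\\
6&\iota^2,\ \ Sq^2Sq^1\iota,\ \ Sq^1\kappa&w_3,\ \ w_1w_2+w_1^3,\ \ w_1^3\\
7&\iota\,Sq^1\iota,\ \ Sq^3Sq^1\iota,\ \ Sq^2\kappa&w_1w_3,\ \ w_1w_3+w_1^2w_2,\ \ w_1^2w_2+w_1^4
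\end{array}$$
So $\psi^*$ is bijective through degree $6$ and injective in degree $7$. Both spaces have zero reduced cohomology with coefficients in $\Z[1/2]$. For $MO(3)$ this holds because $H^*(BSO(3);\Z[1/2])=\Z[1/2][p_1]$ is fixed by reversal of orientation. Both spaces are also simply connected and of finite type. Hence $\psi$ is $7$-connected, and it induces a bijection on homotopy classes of maps from $\R\P^6$. By Poincar\'e duality, the cobordism class of $M$ is therefore determined by the pair
$$\big(\langle a^3,[M]\rangle,\ \langle a\,w_1(N)^2,[M]\rangle\big)\in\Z_2\times\Z_2,$$
where $w_1(N)=a+w_1(M)$.

It remains to realize the four values inside $\R\P^5$. The empty set gives $(0,0)$, and a linear $\R\P^3$ gives $(1,1)$. For the other two we imbed $\R\P^1\times\R\P^2$. Let $x,y$ be the generators of its cohomology, so that $w_1(M)=y$. The Segre imbedding has $a=x+y$ and $w_1(N)=x$, and gives $(1,0)$. A line in $\R\P^5$ has a tubular neighborhood $\R\P^1\times\R^4$, which contains $\R\P^1\times\R\P^2$. This imbedding has $a=x$ and $w_1(N)=x+y$, and gives $(0,1)$.
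\end{proof}

\section{Transcendental submanifolds}

The smallest example in \cite{ku} has dimension $4$ and lies in $\R\P^6$. Our first theorem shows that neither number can be lowered. The existence statements in it are due to Kucharz, and we include a short proof.

\begin{Thm}\label{main}
Every closed smooth submanifold of $\R\P^n$ of dimension at most $3$ can be approximated by real parts of nonsingular complex subvarieties of $\C\P^n$ defined over $\R$. Consequently:

{\rm (a)} $\R\P^n$ contains a transcendental submanifold if and only if $n\geq6$.

{\rm (b)} Some real projective space contains a transcendental submanifold of dimension $m$ if and only if $m\geq4$.

\noindent In both cases there are examples which can be approximated by nonsingular real algebraic subsets.
\end{Thm}

\begin{proof}
Let $m\leq3$. By Lemma \ref{app} it is enough to show that $M$ is of algebraic type. The case $c=0$ is trivial, and Lemma \ref{easy} covers $c=1$ and $m<c$. There remain $(m,c)=(2,2)$, $(3,2)$ and $(3,3)$. The first two are covered by Lemma \ref{two}(a). In the third, $M$ is cobordant in $\R\P^6$ to a submanifold of $\R\P^5$ by Lemma \ref{cob}. That submanifold is of algebraic type in $\R\P^5$ by Lemma \ref{two}(a), and hence in $\R\P^6$. So $M$ is of algebraic type by Lemma \ref{surg}.

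If $n\leq 5$, then $m\leq3$ or $c\leq1$. This proves the ``only if'' parts of (a) and (b). Conversely, let $m\geq4$. Imbed $\R\P^2$ in an open half-space of $\R^4$ and spin it, to get
$$M=\R\P^2\times S^{m-2}\subset\R^{m+2}\subset\R\P^{m+2}.$$
Here $a|_M=0$ and $w_1(M)\neq0$, so $M$ is transcendental by Lemma \ref{obs}(a). It can be approximated by nonsingular real algebraic subsets by Lemma \ref{two}(a).
\end{proof}

In the following cases the obstruction of Lemma \ref{obs}(a) is the only one. Together with Theorem \ref{main}, this describes all transcendental submanifolds of codimension two.

\begin{Thm}\label{class}
Let $M\subset\R\P^n$ be a closed submanifold. Suppose that $c=2$ and $n\geq6$, or that $c=3$ and $n\in\{8,9\}$. Then $M$ is transcendental if and only if $w_1(M)\notin\{0,a|_M\}$.
\end{Thm}

\begin{proof}
In each case $m-c\geq2$, so by Lemma \ref{obs}(a) a submanifold of algebraic type satisfies $(*)$. The converse is Lemma \ref{two}(b) for $c=2$, and Lemma \ref{three}(i) for $c=3$.
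\end{proof}

In particular, a closed submanifold of $\R^n\subset\R\P^n$ of codimension $c\leq2$ is transcendental exactly when $c=2$, $m\geq4$ and it is not orientable. This condition does not involve the imbedding. In every higher codimension the imbedding matters, even when all stable characteristic classes vanish.

\begin{Thm}\label{par}
Let $c\geq3$ and $m\geq8c+2$. There are diffeomorphic closed $m$-dimensional submanifolds $M_0,M_1\subset\R^{m+c}\subset\R\P^{m+c}$, simply connected and stably parallelizable, with the following properties. Both can be approximated by nonsingular real algebraic subsets of $\R\P^{m+c}$. The submanifold $M_0$ is of algebraic type, and $M_1$ is transcendental.
\end{Thm}

\begin{proof}
Choose a prime $p$ with $c\leq p\leq 2c-1$, and put $k=2p+1$. We use two results of Serre \cite{s}. The group $\pi_{2p}(S^3)$ contains an element $\alpha$ of order $p$. Also, since $p\geq c$, the group $SU(c)$ is $p$-equivalent to $S^3\times S^5\times\dots\times S^{2c-1}$, so that the image of $\alpha$ in $\pi_{2p}(SU(c))$ still has order $p$.

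Let $\xi$ be the $3$-plane bundle on $S^k$ whose clutching map is the composite of $\alpha$ with the covering $S^3\to SO(3)$. It is stably trivial, because $\pi_{2p}(SO)$ has no odd torsion. The composite $S^3\to SO(3)\subset SU(c)$ is four times a generator of $\pi_3(SU(c))$, and $p$ is odd. Hence the rank $c$ complex bundle
$$\xi_c=(\xi\oplus\e^{c-3})\otimes\C$$
is nontrivial.

Let $\rho\colon B\to S^k$ be the sphere bundle of $\xi$, and let $\zeta$ be its vertical tangent bundle. Then $\zeta\oplus\e=\rho^*\xi$, so $\zeta$ and $TB$ are stably trivial. The manifold $B$ is simply connected, of dimension $b=k+2$, and $2b=4p+6\leq m$. Its $k$-skeleton is $A=S^2\cup e^k$, and $\rho|_A$ collapses $S^2$ to a point. In the exact sequence
$$\pi_3(BU(c))\to\pi_k(BU(c))\stackrel{\rho^*}{\longrightarrow}[A,BU(c)]$$
the first group is zero. So $\rho^*\xi_c$ is nontrivial on $A$.

Put $j=m-b$, and imbed $B$ in $\R^{m+1}$. Its normal bundle is stably trivial of rank $j+1>b$, hence trivial. Let $M_0\cong B\times S^j$ be the boundary of a tubular neighborhood. It is of algebraic type in $\R\P^{m+1}$ by Lemma \ref{easy}, and hence in $\R\P^{m+c}$. It can be approximated as required by Lemma \ref{app}.

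Next view $B$ as a submanifold of $\R^{m+3}$. Its normal bundle is trivial of rank $j+3$, so it is isomorphic to $\zeta\oplus\e^{j+1}$, which is stably trivial of the same rank. Let $M_1\cong B\times S^j$ be a small sphere bundle in the summand $\e^{j+1}$. The normal bundle of $M_1$ in $\R^{m+3}$ is the pullback of $\zeta\oplus\e=\rho^*\xi$, which is stably trivial. By Lemma \ref{three}(ii), $M_1$ can be approximated by nonsingular real algebraic subsets of $\R\P^{m+3}\subset\R\P^{m+c}$.

Finally, consider the inclusion of $A\times\{{\rm pt}\}$ in $M_1$. It is null-homotopic in $\R^{m+c}$, and $\dim A=k\leq 4c-1\leq m-c$. The complexified normal bundle of $M_1$ in $\R\P^{m+c}$ restricts on $A$ to $\rho^*\xi_c$, which is nontrivial. So $M_1$ is transcendental by Lemma \ref{obs}(b).
\end{proof}

\begin{Rm}
For $c\geq4$ the same argument gives transcendental imbeddings of a product of two spheres. Write the normal bundle of $S^k\subset\R^{m+4}$ as $\xi\oplus\e^{m-k+1}$. A small sphere bundle in the second summand is $S^k\times S^{m-k}$, with normal bundle $\xi\oplus\e$. Now apply Lemma \ref{obs}(b) in $\R\P^{m+c}$ with $A=S^k$.
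\end{Rm}

\begin{Rm}
We do not know whether transcendental submanifolds exist when $m\geq4$ and $m\in\{c,c+1\}$. The first such case is that of $4$-manifolds in $\R\P^7$. The proof of Lemma \ref{surg} stops at $m=4$, because a general section $\tau$ can then vanish on finitely many exceptional lines, and these produce singular points of $\pi(Z)$.
\end{Rm}

\end{document}
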